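\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\kk{\Bbbk}
\newcommand{\bK}{\mathcal{K}}
\DeclareMathOperator\lk{lk}
\DeclareMathOperator\cost{cost}
\DeclareMathOperator\coker{coker}
\DeclareMathOperator\Hilb{Hilb}

\begin{document}

\title{Face numbers of complexes with isolated singularities via exterior powers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compute the Hilbert function of every Artinian reduction of the face
ring of a simplicial complex with isolated singularities. The proof is an
Euler characteristic count in a finite complex of vector spaces, and it
uses neither local cohomology nor Buchsbaum modules. The formula of Novik
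and Swartz for homologically isolated singularities is a special case.
Their theorem on PL-homeomorphic complexes follows as well, with the PL
hypothesis removed. We also give short proofs of their theorem on stellar
subdivisions and of their lower bound on $g_2$.
\end{abstract}

\noindent{\it 2020 Mathematics Subject Classification.} 05E45, 13F55, 05E40

\section{Introduction}

For a Cohen--Macaulay complex, the Hilbert function $h'$ of an Artinian
reduction of the face ring is the $h$-vector \cite{St77}. For a Buchsbaum
complex, Schenzel \cite{Sch} expressed $h'-h$ through the Betti numbers.
Miller, Novik, and Swartz \cite{MNS} asked whether $h'-h$ is a topological
invariant of an arbitrary complex when the parameters are generic. Novik
and Swartz \cite{NS} proved two theorems in this direction. The first,
\cite[Theorem 4.2]{NS}, extends Schenzel's formula to complexes with
homologically isolated singularities. Its proof uses Gr\"abe's description
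of local cohomology, a criterion for a module to be Buchsbaum, and an
induction through the local cohomology of successive quotients. The
second, \cite[Theorem 7.1]{NS}, says that $h'-h$ is a PL invariant of
complexes with isolated singularities. Its proof is separate, and rests on
Reisner's theorem, a comparison of Tor sequences, and a reduction to
stellar subdivisions. Here we deduce both theorems from one formula,
Theorem~\ref{formula}. Apart from long exact sequences, its proof needs
two facts: a simplex is acyclic, and the Koszul complex of the variables
of a polynomial ring resolves the ground field.

The two lemmas behind the formula have precedents. The complex $T$ of
Lemma~\ref{small} is Ishida's complex from toric geometry (see
\cite{Oda}); its dual appears in the skeletal rigidity of Tay, White, and
Whiteley (see \cite{TW}). Its connection with the face ring is known in
those settings. Lemma~\ref{resolution} is a version of a resolution of
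Ayzenberg \cite[Section 4]{Ay1}. He combined it with a vanishing argument
like ours to study torus actions over Buchsbaum posets, and found their
$h'$-numbers as ranks in a spectral sequence \cite{Ay2}. We prove both
lemmas in full. What we add is the observation that this resolution still
determines $h'$ when the vertices are singular, because exactly one more
of its terms has to be kept. Among other related work, Adiprasito and
Yashfe \cite{AY} proved Schenzel's formula without local cohomology, using
the partition complex. Sawaske studied singularities that are not
homologically isolated \cite{Saw1}, and used local cohomology to compute
the generic $h'_{d-1}$ of every $(d-1)$-dimensional complex \cite{Saw2}.
We have not found the full formula, or Theorem~\ref{homeo}, in the
literature.

Section~\ref{prelim} fixes notation. Section~\ref{isolated} proves the
formula and specializes it to \cite[Theorem 4.2]{NS}. In
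Section~\ref{homeomorphic} we deduce \cite[Theorem 7.1]{NS} for arbitrary
homeomorphisms. This answers the question of \cite{MNS} for isolated
singularities; we do not settle it for general complexes. The same section
has a short independent proof of the subdivision theorem
\cite[Theorem 7.2]{NS}. Finally, in Section~\ref{lower} we apply the two
lemmas with one more linear form and obtain the lower bound
\cite[Theorem 4.9]{NS}.

\section{Preliminaries}\label{prelim}

Throughout, $\kk$ is an infinite field, all cohomology has coefficients in
$\kk$, and $\Delta$ is a finite simplicial complex of dimension
$d-1\geq 0$ with vertex set $V$. See \cite{St96} for background.

\subsection{Simplicial complexes}

Let $f_{j}(\Delta)$ be the number of $j$-dimensional faces, let
$\beta_j(\Delta)=\dim\tilde H^j(\Delta)$, and put
\begin{equation}\label{h}
h_i(\Delta)=\sum_{j=0}^i(-1)^{i-j}\binom{d-j}{i-j}f_{j-1}(\Delta)
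\qquad(0\leq i\leq d).
\end{equation}
We write $\lk G$ for the link of a face $G$, and $\cost G$ for the
subcomplex of faces not containing $G$. The complex $\Delta$ is
{\em Cohen--Macaulay} (CM) if $\beta_j(\lk G)=0$ for all faces $G$ and all
$j<d-1-|G|$. It has {\em isolated singularities} if it is pure and this
vanishing holds whenever $|G|\geq2$, that is, if it is pure and its edge
links are CM.

We grade cochains by cardinality rather than dimension. Let $C$ be the
exterior algebra on generators $e_v$, $v\in V$, modulo the monomials $e_F$
with $F\notin\Delta$. Its differential $\delta$ is left multiplication by
$\sum_v e_v$. For a face $G$, the $e_F$ with $F\supseteq G$ span a
subcomplex $C_G$, the cochain complex of the pair $(\Delta,\cost G)$. It
is a shifted copy of the augmented cochain complex of $\lk G$, so
\begin{equation}\label{link}
H^j(C_G)\cong\tilde H^{j-1-|G|}(\lk G).
\end{equation}
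In particular $H^j(C)=\tilde H^{j-1}(\Delta)$. If $\Delta$ has isolated
singularities, then
\begin{equation}\label{vanish}
H^j(C_G)=0\quad\mbox{for } |G|\geq2 \mbox{ and } j<d.
\end{equation}

For a vertex $v$, put $H^j_v(\Delta)=H^j(\Delta,\cost v)=H^{j+1}(C_v)$,
and let $\iota^j_v:H^j_v(\Delta)\to\tilde H^j(\Delta)$ be induced by
$C_v\subseteq C$. Isolated singularities are {\em homologically isolated}
if, for each $j\leq d-2$, the images of the $\iota_v^j$, $v\in V$, are
linearly independent subspaces. In this case we put
$\bK_j(\Delta)=\sum_v\dim\ker\iota^j_v$.

\subsection{Face rings}

The {\em face ring} $\kk[\Delta]$ is the quotient of $\kk[x_v:v\in V]$ by
the monomials $x_F=\prod_{v\in F}x_v$ with $F\notin\Delta$. Given linear
forms $\Theta=(\theta_1,\dots,\theta_m)$, write
$\kk(\Delta,\Theta)=\kk[\Delta]/(\Theta)$. We always assume that this ring
is finite-dimensional, as it is for $m\geq d$ generic forms. When $m=d$,
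the sequence $\Theta$ is a {\em linear system of parameters} (l.s.o.p.),
and $\kk(\Delta,\Theta)$ is an {\em Artinian reduction}. The dimension of
$\kk(\Delta,\Theta)_i$ is constant on a nonempty Zariski-open set of
l.s.o.p.'s, and $h'_i(\Delta)$ denotes this generic value.

\subsection{Exterior powers}

Let $W$ be a vector space with basis $w_1,\dots,w_m$, and define
$p_v\in W^*$ by $\theta_k=\sum_v p_v(w_k)x_v$. For a face $F$, the ring
$\kk[x_v:v\in F]/(\Theta)$ is a quotient of $\kk(\Delta,\Theta)$, so it is
finite-dimensional. Hence the $p_v$ with $v\in F$ are linearly
independent, and
$$W_F:=\bigcap_{v\in F}\ker p_v\quad\mbox{has dimension } m-|F|.$$
An {\em $F$-basis} of $W$ consists of a basis of $W_F$ together with
vectors $u_v$, $v\in F$, dual to the functionals $p_v$, $v\in F$.

Let $c_v$ be contraction with $p_v$ on the exterior algebra $\Lambda W$.
These operators anticommute and square to zero. If $v\in F$ and $\omega$
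is a wedge monomial in an $F$-basis, then $c_v$ deletes the factor $u_v$
from $\omega$, up to sign, and kills $\omega$ if there is no such factor.

\section{Isolated singularities}\label{isolated}

The inclusions $W_v\subseteq W$ and the maps $\iota_v^{i-1}$ combine to a
linear map
$$\varphi_i:\ \bigoplus_{v\in V}\Lambda^iW_v\otimes H^{i-1}_v(\Delta)
\longrightarrow\Lambda^iW\otimes\tilde H^{i-1}(\Delta).$$
Its kernel is the only term of the following formula that depends on
$\Theta$.

\begin{theorem}\label{formula}
Let $\Delta$ be a $(d-1)$-dimensional complex with isolated singularities,
and let $\Theta$ be any l.s.o.p. Then $\kk(\Delta,\Theta)_i=0$ for $i>d$,
and for $0\leq i\leq d$,
\begin{align*}
\dim\kk(\Delta,\Theta)_i=h_i(\Delta)
&+\binom di\sum_{j=1}^{i-1}(-1)^{i-j-1}\beta_{j-1}(\Delta)\\
&-\binom{d-1}{i}\sum_{v\in V}\sum_{j=1}^{i-2}(-1)^{i-j}\beta_{j-1}(\lk v)
+\dim\ker\varphi_i .
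\end{align*}
\end{theorem}

We need two lemmas, both valid for every complex $\Delta$ and every
number $m$ of forms. Fix $i\geq0$. The degree $i$ part of the Koszul
complex of $\Theta$ is
$$K^j=\Lambda^{i-j}W\otimes\kk[\Delta]_j\quad(0\leq j\leq i),
\qquad\partial=\sum_{v\in V}c_v\otimes x_v .$$
Since $\partial(w_k\otimes f)=1\otimes\theta_kf$, we have
$H^i(K)=\kk(\Delta,\Theta)_i$. Define $T\subseteq K$ by
$$T^j=\bigoplus_{F\in\Delta,\ |F|=j}\Lambda^{i-j}W_F\otimes x_F .$$
This is a subcomplex: $c_v$ kills $\Lambda W_F$ if $v\in F$, and maps it
into $\Lambda W_{F\cup v}$ if $F\cup v$ is a larger face, while
$x_vx_F=0$ in the remaining case.

\begin{lemma}\label{small}
The inclusion $T\subseteq K$ induces an isomorphism on cohomology. In
particular $H^i(T)=\kk(\Delta,\Theta)_i$, and this space is spanned by
squarefree monomials.
\end{lemma}

\begin{proof}
The differential never decreases the number of distinct variables in a
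monomial, so this number filters $K$ and $T$ by subcomplexes. The
associated graded complex of $K$ has one summand for each face $F$, namely
the degree $i$ part of
$$\Lambda W\otimes x_F\,\kk[x_v:v\in F]
\quad\mbox{with differential}\quad\sum_{v\in F}c_v\otimes x_v .$$
In an $F$-basis, this is the tensor product of $\Lambda W_F\otimes x_F$,
with zero differential, and the Koszul complex of the variables $x_v$,
$v\in F$. The latter resolves $\kk$. So the cohomology of the summand is
$\Lambda^{i-|F|}W_F\otimes x_F$, which is the corresponding summand for
$T$. As the filtration is finite, the five lemma completes the proof.
\end{proof}

Next we resolve $T$ by cochain complexes of links. For $a\geq0$, put
$$B_a=\bigoplus_{G\in\Delta,\ |G|=a}\Lambda^iW_G\otimes C_G,
\quad\mbox{with differential } 1\otimes\delta .$$
The summand of $G$ is contained in the summand of $G-v$ for each $v\in G$.
These inclusions, with the signs of the simplicial boundary operator, give
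chain maps $B_a\to B_{a-1}$. Define $\pi:B_0=\Lambda^iW\otimes C\to T$ by
$$\pi(\omega\otimes e_{v_1}\cdots e_{v_j})
=c_{v_1}\cdots c_{v_j}\omega\otimes x_{v_1}\cdots x_{v_j}.$$
The right-hand side is alternating in $v_1,\dots,v_j$ and vanishes on
non-faces, so $\pi$ is well defined. It turns multiplication by $e_v$ into
$c_v\otimes x_v$, so it is a chain map.

\begin{lemma}\label{resolution}
The sequence of complexes
$\cdots\to B_2\to B_1\to B_0\xrightarrow{\pi}T\to0$ is exact, and $B_a=0$
for $a>m-i$.
\end{lemma}

\begin{proof}
The last claim holds because $\dim W_G=m-|G|$. Every map in the sequence
preserves the face $F$ that indexes $e_F$ or $x_F$, so we may fix $F$ and
an $F$-basis. For a wedge monomial $\omega$ of degree $i$, let
$S(\omega)$ be the set of $v\in F$ such that $u_v$ is not a factor of
$\omega$. For $G\subseteq F$, the space $\Lambda^iW_G$ is spanned by the
$\omega$ with $G\subseteq S(\omega)$. Thus the $F$-part of
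$\cdots\to B_1\to B_0$ is the direct sum, over all $\omega$, of the
augmented chain complexes of the simplices $S(\omega)$.

If $S(\omega)\neq\emptyset$, that chain complex is exact and
$\pi(\omega\otimes e_F)=0$. If $S(\omega)=\emptyset$, it is the line
spanned by $\omega\otimes e_F\in B_0$, and $\pi$ carries these elements
bijectively to a basis of $\Lambda^{i-|F|}W_F\otimes x_F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{formula}]
Here $m=d$. If $i>d$, then $T^i=0$ and Lemma~\ref{small} applies, so let
$i\leq d$. By Eq.~(\ref{h}), $h_i(\Delta)=\sum_j(-1)^{i-j}\dim T^j$.
Passing to cohomology and using Lemma~\ref{small} gives
\begin{equation}\label{euler}
\dim\kk(\Delta,\Theta)_i-h_i(\Delta)=\sum_{j<i}(-1)^{i-j-1}\dim H^j(T).
\end{equation}

For $a\geq1$, let $Z_a$ be the image of $B_a$ in $B_{a-1}$. By
Lemma~\ref{resolution}, the sequence $0\to Z_{a+1}\to B_a\to Z_a\to0$ is
exact. We claim that
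$$H^j(Z_a)=0\quad\mbox{for } a\geq2\mbox{ and } j<i+a .$$
If $a>d-i$, then $Z_a=0$. Otherwise $j<d$, so $H^j(B_a)=0$ by
Eq.~(\ref{vanish}). Then $H^j(Z_a)$ embeds in $H^{j+1}(Z_{a+1})$, and the
claim follows by descending induction on $a$.

The case $a=2$ shows that $H^j(B_1)\to H^j(Z_1)$ is an isomorphism for
$j\leq i$. The long exact sequence of $0\to Z_1\to B_0\to T\to0$ therefore
begins
$$0\to H^0(B_1)\to H^0(B_0)\to H^0(T)\to\cdots\to H^{i-1}(T)
\to H^i(B_1)\xrightarrow{\varphi_i}H^i(B_0).$$
Ending it at $\ker\varphi_i$ and counting dimensions, we find that the
right-hand side of Eq.~(\ref{euler}) equals
$$\dim\ker\varphi_i+\sum_{j<i}(-1)^{i-j-1}
\bigl(\dim H^j(B_0)-\dim H^j(B_1)\bigr).$$
By Eq.~(\ref{link}),
$$\dim H^j(B_0)=\binom di\beta_{j-1}(\Delta),\qquad
\dim H^j(B_1)=\binom{d-1}{i}\sum_{v\in V}\beta_{j-2}(\lk v).$$
No $\beta_{-1}$ contributes: $\Delta$ has a vertex, and
$\beta_{-1}(\lk v)$ occurs only for $d\geq i\geq2$, when purity gives
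$\lk v$ a vertex. Shifting the index in the link terms yields the theorem.
\end{proof}

\begin{corollary}[Novik--Swartz {\cite[Theorem 4.2]{NS}}]\label{homiso}
If $\Delta$ has homologically isolated singularities, then for every
l.s.o.p.~$\Theta$ and all $0\leq i\leq d$,
\begin{align*}
\dim\kk(\Delta,\Theta)_i=h_i(\Delta)
&+\binom di\sum_{j=1}^{i-1}(-1)^{i-j-1}\beta_{j-1}(\Delta)\\
&+\binom{d-1}{i}\Bigl[\bK_{i-1}(\Delta)
-\sum_{v\in V}\sum_{j=1}^{i-2}(-1)^{i-j}\beta_{j-1}(\lk v)\Bigr].
\end{align*}
\end{corollary}

\begin{proof}
For $i<d$ the images of the $\iota_v^{i-1}$ are independent, so
\begin{equation}\label{kernel}
\ker\varphi_i=\bigoplus_{v\in V}\Lambda^iW_v\otimes\ker\iota_v^{i-1}.
\end{equation}
For $i=d$ both sides of Eq.~(\ref{kernel}) vanish, as $\Lambda^dW_v=0$.
Thus $\dim\ker\varphi_i=\binom{d-1}{i}\bK_{i-1}(\Delta)$ in all cases.
\end{proof}

\begin{remark}
An identification $\Lambda^{d-1}W\cong W^*$ by a volume form takes
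$\Lambda^{d-1}W_v$ to the line spanned by $p_v$. Hence
$\ker\varphi_{d-1}$ is isomorphic to the common kernel of the $d$ maps
$\sum_vp_v(w_k)\iota_v^{d-2}$. This is the correction term in
\cite[Theorem 5.1]{NS} and in Sawaske's formula for $h'_{d-1}$
\cite{Saw2}.
\end{remark}

\section{Homeomorphic complexes}\label{homeomorphic}

Theorem~\ref{formula} sees the parameters only at the singular points of
the underlying space. This gives the following strengthening of
\cite[Theorem 7.1]{NS}, where the homeomorphism is required to be PL.

\begin{theorem}\label{homeo}
If $\Delta$ and $\Gamma$ have isolated singularities and their geometric
realizations are homeomorphic, then
$h'_i(\Delta)-h_i(\Delta)=h'_i(\Gamma)-h_i(\Gamma)$ for all $i$.
\end{theorem}

\begin{proof}
Regard $\Delta$ and $\Gamma$ as triangulations of one space $X$, with
vertex sets $V,V'\subseteq X$. Both have the same dimension $d-1$. Let
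$\Sigma$ be the set of $x\in X$ such that $H^j(X,X-x)\neq0$ for some
$j<d-1$. If $x$ is in the relative interior of a face $G$ of $\Delta$,
then $X-x$ deformation retracts to $\cost G$. So
$H^j(X,X-x)\cong H^j(\Delta,\cost G)$, compatibly with the maps to
$\tilde H^j(X)$. The same holds for $\Gamma$, and Eq.~(\ref{vanish}) shows
that $\Sigma\subseteq V\cap V'$.

A vertex $v$ enters Theorem~\ref{formula} only when $i<d$, and then only
through $p_v$ and the maps $H^j(X,X-v)\to\tilde H^j(X)$ with $j<d-1$;
recall that $\beta_{j-1}(\lk v)=\dim H^j_v(\Delta)$. Thus the vertices
outside $\Sigma$ contribute nothing, and
$\dim\kk(\Delta,\Theta)_i-h_i(\Delta)$ is determined by $X$ and
$(p_v)_{v\in\Sigma}$. Now choose $(p_v)_{v\in V\cup V'}$ so that its
restrictions to $V$ and $V'$ give generic l.s.o.p.'s for $\Delta$ and
$\Gamma$. This is possible because two nonempty Zariski-open subsets of an
affine space over $\kk$ intersect. The two differences then agree.
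\end{proof}

Novik and Swartz derived their PL theorem from the next statement, in
which the singularities are unrestricted. We did not need it above, but it
too has a short proof. We keep their subcomplexes and replace their Tor
sequences by the splitting familiar from Schanuel's lemma. We use
Reisner's theorem \cite{Reis}: the face ring of a CM complex is a
Cohen--Macaulay ring, and so is free over the polynomial ring on any
l.s.o.p.

\begin{theorem}[Novik--Swartz {\cite[Theorem 7.2]{NS}}]\label{stellar}
Let $\Delta$ be any $(d-1)$-dimensional complex, and let $F$ be a face of
positive dimension whose link is CM of dimension $d-1-|F|$. If $\Gamma$ is
the stellar subdivision of $\Delta$ at $F$, then
$h'_i(\Delta)-h_i(\Delta)=h'_i(\Gamma)-h_i(\Gamma)$ for all $i$.
\end{theorem}

\begin{proof}
Let $\rho$ be the new vertex and put $P=\partial F*\lk F$. The stars
$L=F*\lk F$ and $L'=\rho*P$ are joins of CM complexes, so they are CM, of
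dimension $d-1$. The abstract complex $\Omega=\Delta\cup\Gamma$ satisfies
$$\Omega=\Delta\cup L'=\Gamma\cup L,\qquad \Delta\cap L'=\Gamma\cap L=P.$$
Let $t_1,\dots,t_d$ act on all these face rings as $d$ generic linear
forms. Then $\kk[L]$ and $\kk[L']$ are free over $A=\kk[t_1,\dots,t_d]$.
For a finitely generated graded $A$-module $M$, put
$$\varepsilon(M)=\Hilb(M/(t_1,\dots,t_d)M,\lambda)
-(1-\lambda)^d\Hilb(M,\lambda).$$
This is additive on direct sums and zero on free modules, and
$\varepsilon(\kk[\Delta])=\sum_i(h'_i(\Delta)-h_i(\Delta))\lambda^i$.

An element of $\kk[\Omega]$ is a pair in $\kk[\Delta]\oplus\kk[L']$ whose
entries agree on $P$. As $\kk[L]$ is free, there is a graded $A$-linear
map $s:\kk[L]\to\kk[L']$ that commutes with restriction to $P$. Then
$f\mapsto(f,s(f|_L))$ splits the restriction
$\kk[\Omega]\to\kk[\Delta]$. The kernel $x_\rho\kk[\Omega]$ of this
restriction is a shifted copy of $\kk[L']$, so it is free. Hence
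$\varepsilon(\kk[\Omega])=\varepsilon(\kk[\Delta])$. Exchanging
$(\Delta,L,x_\rho)$ with $(\Gamma,L',x_F)$ gives
$\varepsilon(\kk[\Omega])=\varepsilon(\kk[\Gamma])$.
\end{proof}

\section{Lower bounds}\label{lower}

A CM complex is a {\em homology sphere} if the link of each face,
including the empty one, has top Betti number $1$. A
{\em pseudomanifold with isolated singularities} is a pure complex whose
edge links are homology spheres. Its {\em singular vertices} are those
whose links are not homology spheres. Put
$g_2=h_2-h_1=f_1-df_0+\binom{d+1}{2}$.

\begin{theorem}\label{LBT}
Let $\Delta$ be a $(d-1)$-dimensional pseudomanifold with isolated
singularities. Assume that $d\geq5$, or that $d=4$ and at most five
vertices are singular. Define $\varphi_{d-1}$ using $d+1$ generic linear
forms $\Theta$. Then
\begin{align*}
g_2(\Delta)\geq{}&\binom{d+1}{2}
\bigl[\beta_{d-2}(\Delta)-\beta_{d-1}(\Delta)+1\bigr]
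+\dim\ker\varphi_{d-1}\\
&-d\sum_{v\in V}\bigl[\beta_{d-3}(\lk v)-\beta_{d-2}(\lk v)+1\bigr].
\end{align*}
\end{theorem}

If the singularities are homologically isolated, the argument for
Eq.~(\ref{kernel}) gives $\dim\ker\varphi_{d-1}=d\,\bK_{d-2}(\Delta)$, and
the inequality is \cite[Theorem 4.9]{NS}. Like the original proof, ours
uses the rigidity of $2$-spheres: {\em the face ring of a triangulated
$2$-sphere modulo four generic linear forms vanishes in degree $2$.} This
follows from \cite{St80} in characteristic zero, and from \cite{Mur, Whit}
in general. The first step below adapts \cite[Theorem 4.26]{Sw09} and
\cite[Lemma 6.2]{NS}. The second step replaces the formula for $h'$, the
socle estimate, and the Dehn--Sommerville relations used in \cite{NS}.

\begin{proof}
We first show that $\kk(\Delta,\Theta)_{d-1}=0$. Let $G$ be a face with
$d-3$ vertices whose link is a two-dimensional homology sphere, and hence
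a $2$-sphere. The face ring of $G*\lk G$ modulo $\Theta$ vanishes in
degree $2$. Indeed, this is an open condition on $\Theta$, and it holds
for the variables of $G$ together with four generic forms on $\lk G$.
Since $x_G$ annihilates the kernel of $\kk[\Delta]\to\kk[G*\lk G]$, we get
$x_G\,\kk(\Delta,\Theta)_2=0$. If $d\geq5$, every face with $d-3$ vertices
qualifies, and these elements span $\kk(\Delta,\Theta)_{d-1}$ by
Lemma~\ref{small}. If $d=4$, every nonsingular vertex qualifies. The
variables of these vertices generate $\kk(\Delta,\Theta)$, because the
five generic equations $\theta_k=0$ can be solved for the remaining
variables. In both cases the vanishing follows.

Now apply Lemmas~\ref{small} and~\ref{resolution} with $m=d+1$ and
$i=d-1$. With $Z=\ker\pi$, they give exact sequences
$$0\to Z\to B_0\to T\to0,\qquad 0\to B_2\to B_1\to Z\to0,$$
and $H^j(T)=0$ for $j\geq d-1$. By the first sequence,
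$H^d(Z)\cong H^d(B_0)$, and $H^{d-1}(Z)$ maps onto $H^{d-1}(B_0)$. The
second gives an exact sequence
$$H^{d-1}(B_1)\to H^{d-1}(Z)\to H^d(B_2)\to H^d(B_1)\to H^d(Z)\to0,$$
in which the cokernel of the first map surjects onto
$\coker\varphi_{d-1}$. For an edge $G$, both $\Lambda^{d-1}W_G$ and
$H^d(C_G)$ are one-dimensional, so $\dim H^d(B_2)=f_1(\Delta)$. Therefore
\begin{align*}
f_1(\Delta)&\geq\dim H^d(B_1)-\dim H^d(B_0)+\dim\coker\varphi_{d-1}\\
&=\dim H^d(B_1)-\dim H^d(B_0)+\dim H^{d-1}(B_0)-\dim H^{d-1}(B_1)
+\dim\ker\varphi_{d-1}.
\end{align*}
Substitute $\dim H^j(B_0)=\binom{d+1}{2}\beta_{j-1}(\Delta)$ and
$\dim H^j(B_1)=d\sum_v\beta_{j-2}(\lk v)$, and add
$\binom{d+1}{2}-df_0(\Delta)$ to both sides.
\end{proof}

\end{document}
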